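# A short proof of Taimanov's theorem on positively curved manifolds of dimensions 7 and 13

Claude

*Autonomous unpublished manuscript*

This note gives a short proof of a theorem of Taimanov ([T, Theorem 1]): the Aloff–Wallach space $N_{1,1,-1/2}$ ([AW]) lies in the Berger space $B^{13}$ ([Be]) as a totally geodesic submanifold, and both extreme values of the sectional curvature of $B^{13}$ occur on it. The original proof takes these values from Heintze's paper ([H]) and then exhibits two planes which realize them. Püttmann ([P]) later found the pinching of all homogeneous metrics on $B^{13}$ by a reduction to two totally geodesic submanifolds, one of which is Taimanov's. Our proof uses neither result and does not need to know the extreme values. We show by the Cauchy–Schwarz inequality that the curvature of any plane lies between the curvatures of two explicit planes tangent to the submanifold. The constant $\frac{16}{29\cdot 37}$ of Heintze and Huang ([Hu]) then follows from two polynomial identities.

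For column vectors and for square matrices of any size we put
$$
\langle x,y\rangle=\operatorname{Re}x^*y,\qquad \langle X,Y\rangle_0=\tfrac14\operatorname{Re}\operatorname{tr}X^*Y,
$$
and we denote both norms by $|\cdot|$. On $su(3)$ and $su(5)$ the second product is the Killing metric, in the scale used for the computations in [T]. Let
$$
J=\begin{pmatrix}0&I_2\\-I_2&0\end{pmatrix},\qquad jx=J\bar x\quad(x\in\mathbf C^4).
$$
The map $j$ is antiunitary, $j^2=-1$, and $Sp(2)$ consists of the unitary matrices which commute with $j$. We regard $4\times4$ matrices as upper left blocks of $5\times5$ matrices.

We begin by recalling the two spaces.

1) The Aloff–Wallach space.

Let $T_{1,1}=\{\operatorname{diag}(w,w,w^{-2}):|w|=1\}\subset SU(3)$. The orthogonal complement of its Lie algebra is $V_1\oplus V_2$. Here $V_1=su(2)$ is the upper left block, and $V_2$ consists of the matrices which are off-diagonal for the splitting $\mathbf C^3=\mathbf C^2\oplus\mathbf C$. The space $N_{1,1,t}$ is $SU(3)/T_{1,1}$ with the invariant metric
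$$
|Z_1+Z_2|_t^2=(1+t)|Z_1|^2+|Z_2|^2,\qquad Z_k\in V_k. \tag{1}
$$

2) The Berger space.

This is $B^{13}=SU(5)/H$, where
$$
H=\{\operatorname{diag}(zg,z^{-4}):g\in Sp(2),\ |z|=1\},
$$
with the metric induced by $\langle\,,\rangle_0$. Its tangent space at $E=1\cdot H$ is the orthogonal complement $\mathfrak m$ of the Lie algebra $\mathfrak h$ of $H$. As in every normal homogeneous space ([CE, Chapter 3]), orthonormal vectors $X,Y\in\mathfrak m$ span a plane of curvature
$$
K(X,Y)=|[X,Y]|^2-\tfrac34|[X,Y]_{\mathfrak m}|^2. \tag{2}
$$

We turn to Taimanov's submanifold. Conjugation by $S=\operatorname{diag}(J,i)$ preserves $H$, because $J\in Sp(2)$, and $S^2=-I_5$. It therefore induces an isometric involution $\sigma$ of $B^{13}$. Let $W^7$ be the component of the fixed point set of $\sigma$ which contains $E$.

Every component of the fixed point set of an isometry is a closed totally geodesic submanifold, whose tangent spaces are the fixed subspaces of the differential ([Ko, Chapter II, §5]). This fact and formula (2) are the only results we quote in the proofs.

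Let $\mathcal P$ be the real vector space of traceless Hermitian $4\times4$ matrices which commute with $j$.

**Proposition 1.** *The space $\mathfrak m$ consists of the matrices*
$$
(A,x):=\begin{pmatrix}iA&\sqrt2\,x\\-\sqrt2\,x^*&0\end{pmatrix},\qquad A\in\mathcal P,\ x\in\mathbf C^4,
$$
*and $|(A,x)|^2=|A|^2+|x|^2$. For $A,B\in\mathcal P$ and $x\in\mathbf C^4$ we have*
$$
AB+BA=2\langle A,B\rangle_0\,I_4,\qquad |Ax|=|A|\,|x|. \tag{3}
$$
*Every $x\in\mathbf C^4$ is fixed by some $F\in\mathcal P$ with $|F|=1$.*

Proof. The map $Z\mapsto jZj^{-1}$ is an orthogonal involution of $u(4)$. Its $(+1)$-eigenspace is $sp(2)$ and its $(-1)$-eigenspace is $i\mathbf RI_4\oplus i\mathcal P$. So the block-diagonal part of $su(5)$ is the orthogonal sum of $\mathfrak h$ and $i\mathcal P$, which gives the first assertion.

The eigenspaces of $A\in\mathcal P$ are $j$-invariant, hence of even complex dimension. The eigenvalues of $A$ are therefore $\lambda,\lambda,-\lambda,-\lambda$, and $A^2=|A|^2I_4$. This implies (3).

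Finally, for $x\ne0$ let $F$ be $1$ on the complex plane spanned by $x$ and $jx$, and $-1$ on its orthogonal complement. ∎

Put $L=\{x\in\mathbf C^4:Jx=ix\}$. This is a complex plane, and $jL=L^\perp$ is the $(-i)$-eigenspace of $J$.

**Proposition 2.** *The tangent space of $W^7$ at $E$ is*
$$
\{(A,x)\in\mathfrak m: AL\subset L,\ x\in L\},
$$
*and it has dimension $7$. There are orthonormal $P_1,P_2,P_3\in\mathcal P$ which preserve $L$ and act on it as the Pauli matrices. In particular, $P_1P_2x=iP_3x$ for $x\in L$.*

Proof. The differential of $\sigma$ is $(A,x)\mapsto(JAJ^{-1},-iJx)$, and its fixed vectors are as stated. Every traceless Hermitian operator on $L$ extends uniquely to an element of $\mathcal P$, by the rule $A(jx)=jAx$. So the dimension is $3+4$. For $P_1,P_2,P_3$ take the extensions of the Pauli matrices with respect to an orthonormal basis of $L$. They are orthonormal by (3). ∎

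Call an orthonormal pair $X=(A,x)$, $Y=(B,y)$ *adapted* if $\langle A,B\rangle_0=0$, and hence also $\langle x,y\rangle=0$. Every plane in $\mathfrak m$ has an adapted basis: diagonalize the quadratic form $(A,x)\mapsto|A|^2$ on it. For an adapted pair put
$$
a=|A|,\qquad b=|B|,\qquad p=|x|,\qquad q=|y|,
$$
$$
\tau=\langle ABx,y\rangle,\qquad \omega=\langle ix,y\rangle,\qquad \gamma=\max_{F\in\mathcal P,\ |F|=1}\langle iFx,y\rangle .
$$

**Proposition 3.** *The curvature of an adapted pair is given by*
$$
4K(X,Y)=\Phi-18\tau+24\omega^2-3\gamma^2, \tag{4}
$$
*where $\Phi=16a^2b^2+8p^2q^2+a^2q^2+b^2p^2$.*

Proof. We have $x^*y=i\omega$. By (3), $BA=-AB$, so $AB$ is skew-Hermitian and belongs to $sp(2)$. With $D=xy^*-yx^*$ and $v=i(Ay-Bx)$, matrix multiplication gives
$$
[X,Y]=\begin{pmatrix}-2(AB+D)&\sqrt2\,v\\-\sqrt2\,v^*&-4i\omega\end{pmatrix}.
$$
For every skew-Hermitian $4\times 4$ matrix $M$,
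$$
\langle M,D\rangle_0=-\tfrac14\operatorname{Re}(y^*Mx-x^*My)=-\tfrac12\langle Mx,y\rangle. \tag{5}
$$
Take $M=AB$ and $M=D$ in (5), and note that $Dx=-i\omega x-p^2y$. Together with (3) this gives
$$
|AB+D|^2=a^2b^2-\tau+\tfrac12(p^2q^2+\omega^2),\qquad |v|^2=a^2q^2+b^2p^2-2\tau. \tag{6}
$$

Write $[X,Y]_{\mathfrak m}=(C,v)$. Since $AB\in sp(2)$ is orthogonal to $i\mathcal P$, formula (5) with $M=iF$ shows that
$$
\langle C,F\rangle_0=-2\langle D,iF\rangle_0=\langle iFx,y\rangle\qquad(F\in\mathcal P).
$$
Thus $|C|=\gamma$, and (2) becomes
$$
4K(X,Y)=4\bigl(4|AB+D|^2+|v|^2+4\omega^2\bigr)-3\bigl(\gamma^2+|v|^2\bigr).
$$
Substituting (6), we obtain (4). ∎

**Theorem 1** (Taimanov). *The submanifold $W^7\subset B^{13}$ is totally geodesic and isometric to $N_{1,1,-1/2}$. The sectional curvature of $B^{13}$ takes both its minimum and its maximum on planes tangent to $W^7$.*

Proof of Theorem 1.

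As a component of the fixed point set of $\sigma$, the submanifold $W^7$ is totally geodesic.

To identify it, let $G\cong SU(3)$ be the subgroup of $SU(5)$ which acts trivially on $jL$. It is the special unitary group of $L\oplus\mathbf Ce_5$. The matrix $S$ is scalar on $jL$ and on $L\oplus\mathbf Ce_5$, so it commutes with $G$. Hence the connected orbit $G\cdot E$ lies in $W^7$.

An element $\operatorname{diag}(zg,z^{-4})$ of $H$ belongs to $G$ exactly when $g=\bar z$ on $jL$. For each $z$ there is precisely one such $g\in Sp(2)$, and it equals $z$ on $L$. Thus, as matrices on $L\oplus\mathbf Ce_5$,
$$
G\cap H=\{\operatorname{diag}(z^2,z^2,z^{-4}):|z|=1\}=T_{1,1}.
$$
The orbit is therefore an embedded copy of the closed $7$-manifold $SU(3)/T_{1,1}$ in the connected $7$-manifold $W^7$. So it is all of $W^7$.

The differential of this $G$-equivariant embedding is $Z\mapsto Z_{\mathfrak m}$. It is the identity on $V_2=\{(0,x):x\in L\}$. It sends $Z\in V_1=su(L)$ to $\frac12(Z-jZj^{-1})\in i\mathcal P$, which is orthogonal to $V_2$. The operators $Z$ and $jZj^{-1}$ have equal norms and are supported on the orthogonal subspaces $L$ and $jL$. Hence $|Z_{\mathfrak m}|^2=\frac12|Z|^2$, and the induced metric is (1) with $t=-\frac12$.

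It remains to compare curvatures. Take any plane in $\mathfrak m$ and an adapted basis $X,Y$ of it. By (3) and the Cauchy–Schwarz inequality,
$$
|\tau|\le abpq,\qquad \gamma\le pq .
$$
Taking $\pm F$ with $Fx=x$ in the definition of $\gamma$, we also get $|\omega|\le\gamma$. Consequently
$$
-3p^2q^2\le24\omega^2-3\gamma^2\le21\omega^2\le21p^2q^2 .
$$
By (4) we have $K_-\le K(X,Y)\le K_+$, where
$$
4K_-=\Phi-18abpq-3p^2q^2,\qquad 4K_+=\Phi+18abpq+21p^2q^2. \tag{7}
$$

Both bounds are curvatures of planes tangent to $W^7$. Indeed, for a unit vector $e\in L$ and a sign $\varepsilon=\pm1$ put
$$
X'=(aP_1,\ pe),\qquad Y'=(bP_2,\ \varepsilon q\,iP_3e). \tag{8}
$$
These vectors are tangent to $W^7$ by Proposition 2. Since $\langle e,iP_3e\rangle=0$, they form an adapted pair with the same $a,b,p,q$ as $X,Y$. For this pair
$$
\tau'=\varepsilon abpq,\qquad \omega'=\varepsilon pq\langle e,P_3e\rangle,\qquad \gamma'=pq,
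$$
the maximum which defines $\gamma'$ being reached at $F=\varepsilon P_3$. We apply (4) in two cases:

1) if $\varepsilon=1$ and $P_1e=e$, then $\langle e,P_3e\rangle=0$ and $K(X',Y')=K_-$;

2) if $\varepsilon=-1$ and $P_3e=e$, then $\langle e,P_3e\rangle=1$ and $K(X',Y')=K_+$.

Since $B^{13}$ is homogeneous, its curvature takes its minimum and its maximum on planes in $\mathfrak m$. For a minimizing plane, case 1) gives a minimizing plane tangent to $W^7$. For a maximizing plane, case 2) gives a maximizing one. This proves Theorem 1. ∎

The extreme values can now be read off from (7).

**Theorem 2** (Heintze, Huang). *On each of the spaces $B^{13}$ and $N_{1,1,-1/2}$ the sectional curvature has minimum $\frac4{37}$ and maximum $\frac{29}4$. Their common pinching constant is $\frac{16}{29\cdot37}$.*

Proof. Using $(a^2+p^2)(b^2+q^2)=1$, we rewrite (7) as
$$
148K_--16=(24ab-13pq)^2+21(aq-bp)^2,
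$$
$$
29-4K_+=13a^2b^2+19(a^2q^2+b^2p^2)+9(aq-bp)^2 .
$$
Both right-hand sides are nonnegative. The first vanishes for $a=b=\sqrt{13/37}$, $p=q=\sqrt{24/37}$, and the second for $a=b=0$, $p=q=1$. The corresponding pairs (8) realize the two values on the totally geodesic submanifold $W^7$. ∎

**Final remarks.**

1) The involution $\sigma$ and the identification of $W^7$ with an orbit of $SU(3)$ are due to Taimanov. He also observed that a change of coordinates simplifies the involution, and our use of the eigenspace $L$ follows that hint. A block-diagonal description of such submanifolds in all Bazaikin spaces can be found in [DE] and [Ke].

2) Relation (3) is the classical Clifford relation behind the isomorphism $Sp(2)\cong Spin(5)$, and passing to an adapted basis is a standard device in pinching computations. Formula (4) plays the role that [H, Lemma 2] plays in [T]. A reduction of the pinching problem for $B^{13}$ to totally geodesic submanifolds already appears in [P]. What shortens the argument here is that the three terms $\tau,\omega,\gamma$ can be estimated separately, and that the single family (8) makes the estimates sharp simultaneously for every choice of $a,b,p,q$.

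**References**

[AW] S. Aloff, N. R. Wallach, *An infinite family of distinct 7-manifolds admitting positively curved Riemannian structures*, Bull. Amer. Math. Soc. 81 (1975), 93–97.

[Be] M. Berger, *Les variétés riemanniennes homogènes normales simplement connexes à courbure strictement positive*, Ann. Scuola Norm. Sup. Pisa 15 (1961), 179–246.

[CE] J. Cheeger, D. G. Ebin, *Comparison Theorems in Riemannian Geometry*, North-Holland, 1975.

[DE] O. Dearricott, J.-H. Eschenburg, *Totally geodesic embeddings of 7-manifolds in positively curved 13-manifolds*, Manuscripta Math. 114 (2004), 447–456.

[H] E. Heintze, *The curvature of $SU(5)/(Sp(2)\times S^1)$*, Invent. Math. 13 (1971), 205–212.

[Hu] H.-M. Huang, *Some remarks on the pinching problems*, Bull. Inst. Math. Acad. Sinica 9 (1981), 321–340.

[Ke] M. Kerin, *A note on totally geodesic embeddings of Eschenburg spaces into Bazaikin spaces*, arXiv:1203.2124.

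[Ko] S. Kobayashi, *Transformation Groups in Differential Geometry*, Springer, 1972.

[P] T. Püttmann, *Optimal pinching constants of odd dimensional homogeneous spaces*, Invent. Math. 138 (1999), 631–684.

[T] I. A. Taimanov, *A remark on positively curved manifolds of dimensions 7 and 13*, arXiv:dg-ga/9511017.
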